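\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathscr{O}}
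\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Twisted intertwining operators and their associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a strongly rational unitary vertex operator algebra whose modules are unitary, for instance a simple affine vertex operator algebra of positive integral level. Let $G$ be the simply-connected complex group of a semisimple subalgebra of $V_1$. We prove that products and iterates of twisted intertwining operators attached to arbitrary elements of $G$ converge and satisfy associativity. The elements need not commute, have finite order, or be semisimple. It follows that the twisted modules form a $G$-crossed braided tensor category. For these groups, this solves the associativity and tensor category parts of a problem of Huang on infinite groups of automorphisms. We also determine the category: it is the product of the category of $V$-modules with a pointed category whose associator is the Cheeger--Chern--Simons class of the level.
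\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The operator product expansion in a chiral conformal field theory is the statement that a product of two intertwining operators converges and can be rewritten as an iterate. For strongly rational vertex operator algebras this was proved by Huang, and it is the source of the modular tensor structure on the category of modules \cite{Hu1,Hu2}.

If a group $\Gamma$ acts on a vertex operator algebra $V$, there are twisted modules for every element of $\Gamma$, and twisted intertwining operators among them \cite{Hu3,Hu4,DH}. Huang conjectured that for finite $\Gamma$ these operators again satisfy convergence and associativity, and that the twisted modules form a $\Gamma$-crossed braided tensor category. He also posed the problem of finding conditions under which this remains true for infinite $\Gamma$, cf.\ \cite{Hu5,Hu6}. For finite groups one can pass to the fixed point subalgebra $V^\Gamma$. It is strongly rational by Carnahan--Miyamoto \cite{CM} if $\Gamma$ is solvable, and by McRae \cite{Mc2} and Riesen \cite{Ri} in general, and the crossed category is then obtained from \cite{Mc1}. This method is not available for infinite groups. The subalgebra $V^\Gamma$ is in general no longer $C_2$-cofinite, twisted modules can be logarithmic, and their conformal weights can lie in infinitely many cosets of $\bZ$. Du--Huang \cite{DH} constructed a tensor product bifunctor in this generality. To our knowledge, convergence and associativity have remained open for infinite nonabelian groups, even for $SL_2(\bC)$ acting on an affine vertex operator algebra.

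In this paper we treat the whole complex group $G$ generated by a semisimple algebra of currents, under Assumption \ref{assumption}. The first main result is Theorem \ref{thm_assoc}, which proves convergence, associativity and commutativity for all elements of $G$. For the affine vertex operator algebra $L_k(\fg)$ this covers all inner automorphisms. In particular it covers the full automorphism group in types $A_1$, $B$, $C$, $E_7$, $E_8$, $F_4$ and $G_2$.

The idea comes from the work of Hong--Kumar on twisted conformal blocks for finite groups \cite[Lemma 3.1 and Theorem 3.3]{HK}. They remove the inner part of the twisting by a gauge transformation, which exists because the relevant torsor is trivial on an affine curve. In Section 3 we do the same for an arbitrary monodromy representation, and obtain the Reduction Theorem \ref{thm_red}. There is no longer a finite cover to work on, and the gauge transformation is a transcendental solution of a Riemann--Hilbert problem. An isomorphism of vector spaces is also not enough for our purpose, since we need to compose blocks. We therefore let the gauge transformation act by bounded operators between completions of the modules. In Section 4 we show that these operators cancel along a sewing circle.

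In Section 5 we construct the $G$-crossed braided category (Theorem \ref{thm_crossed}) and split off the category of ordinary modules (Theorem \ref{thm_split}). What remains is a class $\omega\in H^3(G,\bC^\times)$ of the discrete group $G$. The second main result, Theorem \ref{thm_class} in Section 6, identifies $\omega$ with the Cheeger--Chern--Simons class of the level. For $L_k(\mathfrak{sl}_2)$ the associator thus computes volumes of hyperbolic $3$-manifolds, cf.\ Corollary \ref{cor_volume}.

Several ingredients are older. The local gauge transformation of a single module is Li's $\Delta$-operator \cite{Li}, extended to the logarithmic case by Huang \cite{Hu3}. The estimates for loop operators are of the kind proved by Goodman--Wallach \cite{GW}. The relation between twist fields and the Riemann--Hilbert problem goes back to Sato--Miwa--Jimbo \cite{SMJ} for free fermions, see also \cite{GM}. For conformal nets, M\"uger \cite{Mu} constructed a crossed braided category for any group of unitary automorphisms. That construction does not concern convergence of intertwining operators, and it does not apply to the nonunitary elements of $G$. We do not treat outer automorphisms, nor the part of Huang's problem which concerns modular invariance.

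\section{Preliminaries}

\subsection{Currents and loop operators}

A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. We work throughout under the following hypothesis.

\begin{assumption}\label{assumption}
$V$ is a strongly rational unitary vertex operator algebra, and its irreducible modules are unitary. We are given a semisimple Lie subalgebra $\fg\subset V_1$ which is stable under the antilinear involution of $V$.
\end{assumption}

The basic example is $V=L_k(\fg)$, with $k$ a positive integer. Let $G$ be the simply-connected complex group of $\fg$. Fix a Cartan subalgebra $\fh$ stable under the involution, and let $\fn$ be the span of the positive root spaces. Define an invariant form on $\fg$ by $a_1b=\la a,b\ra\vac$. If $\alpha$ is a long root of the $j$-th simple factor, then $\la\alpha^\vee,\alpha^\vee\ra=2k_j$, where the level $k_j$ is a positive integer. By unitarity, all $V$-modules are integrable over the affine Lie algebra of $\fg$. In particular $G$ acts on $V$ and on its modules.

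Let $\cC_1$ be the category of finite direct sums of irreducible $V$-modules. We write $M'$ for the contragredient of $M$, and $\overline M=(M')^*$ for the algebraic completion. For a $\fg$-valued Laurent series $\xi=\sum\xi^{(m)}x^m$, put $J(\xi)=\sum(\xi^{(m)})_m$. Then
\begin{equation}\label{eq_bracket}
[J(\xi),J(\eta)]=J([\xi,\eta])+\Res\la\xi',\eta\ra,\qquad [L_{-1},J(\xi)]=-J(\xi').
\end{equation}
The modes $a_m$ with $m\geq0$ integrate to an action of $G(\bC[[s]])$. Any $\gamma\in G(\bC((x)))$ is a product of root elements $\exp(fe_\alpha)$, and each $J(fe_\alpha)$ is locally nilpotent on $M$. Let $\hat\gamma$ be the corresponding product of exponentials. Exponentiating the commutator formula gives
\begin{equation}\label{eq_conj}
\hat\gamma\,Y_M(v,x)\,\hat\gamma^{-1}=Y_M(\gamma(x+s)v,x),\qquad v\in V.
\end{equation}
Here $\gamma(x+s)$ is expanded as a Taylor series in $s$ and acts on $v$ through $G(\bC[[s]])$. By transposition, an element $\gamma\in G(\bC((x^{-1})))$ gives an invertible operator $\hat\gamma$ on $\overline M$, and \eqref{eq_conj} holds for it too.

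For $r>0$, let $M(r)$ be the Hilbert space completion of $M$ for the norm $\|r^{-L_0}m\|$. Thus $M(r)\subset M(r')\subset\overline M$ for $r<r'$. \emph{A scalar is called universal if it does not depend on the modules, or on the conformal blocks, which occur in a formula. The symbol $\doteq$ denotes equality up to a nonzero universal factor.}

\begin{lemma}\label{lem_loop}
Let $\gamma$ be a holomorphic map from an annulus $\{r_-<|x|<r_+\}$ to $G$. There are bounded operators $U(\gamma)\colon M(r)\to M(r')$, for $r_-<r<r'<r_+$, which are natural in $M$, compatible with the inclusions, and well defined up to a universal factor. They have the following properties, where each $c$ denotes a universal scalar.
\begin{enumerate}
\item $U(\gamma\delta)\doteq U(\gamma)U(\delta)$, and $U(1)$ is a multiple of the inclusion.
\item $U(\gamma)J(\eta)=(J(\Ad_\gamma\eta)+c)U(\gamma)$ and $U(\gamma)L_{-1}=(L_{-1}+J(\gamma'\gamma^{-1})+c)U(\gamma)$.
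\item If $\gamma$ depends holomorphically on a parameter $p$, then locally $U(\gamma)$ can be chosen holomorphic in $p$, and $\partial_pU=(J(\partial_p\gamma\,\gamma^{-1})+c)U$.
\item If $\gamma$ is meromorphic at $0$, then $U(\gamma)\doteq\hat\gamma$ on $M$. If $\gamma$ is meromorphic at $\infty$, then $U(\gamma)\doteq\hat\gamma$ on $M(r)$ for large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Unitarity gives the standard bound $\|a_mu\|\leq C(1+|m|)^{1/2}\|(1+L_0)^{1/2}u\|$, cf.\ \cite{GW}. Also $r^{-L_0}a_mr^{L_0}=r^ma_m$. Hence, for $\xi$ holomorphic on the annulus,
\begin{equation}\label{eq_bound}
\|J(\xi)\|_{M(r)\to M(r')}\leq C_\xi\,\big(\log(r'/r)\big)^{-1/2}.
\end{equation}
This is uniform for $r,r'$ in a compact subinterval, and $C_\xi$ is bounded by a multiple of the supremum of $|\xi|$ on a compact subannulus.

By the Oka--Grauert principle \cite{Fo}, the space of holomorphic maps from the annulus to $G$ is weakly equivalent to the loop space of $G$. It is therefore connected and simply-connected, since $\pi_1(G)=\pi_2(G)=0$. After shrinking the annulus, we may take paths and homotopies in it to be smooth. Choose a path $\gamma_t$ from $1$ to $\gamma$, put $\xi_t=\dot\gamma_t\gamma_t^{-1}$, and solve
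\[
\dot U_t=J(\xi_t)U_t,\qquad U_0=1,
\]
by iterated integrals. Divide $[\log r,\log r']$ into $n$ equal parts and apply \eqref{eq_bound} to each. This bounds the $n$-th term by $C^nn^{n/2}/n!$, so the series converges. The same estimate gives uniqueness of solutions and, on solving backwards, an inverse operator. Set $U(\gamma)=U_1$.

By \eqref{eq_bracket}, the two sides of each identity in (2) solve the same differential equation in $t$, for a suitable universal function $c(t)$. This proves (2). It follows that the product of the operators of two paths solves the equation for the product path, up to a universal scalar term. This proves (1).

Now let the path depend on a parameter $p$. Put $\eta_t=\partial_p\gamma_t\,\gamma_t^{-1}$ and $E_t=\partial_pU_t-J(\eta_t)U_t$. From $\dot\eta-\partial_p\xi=[\xi,\eta]$ and \eqref{eq_bracket} we get
\[
\dot E_t=J(\xi_t)E_t+\Res\la\xi_t',\eta_t\ra\,U_t,\qquad E_0=0 .
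\]
Thus $E_1$ is a universal multiple of $U_1$, which gives (3). For a homotopy with fixed end points we have $\eta_1=0$. So $U(\gamma)$ is independent of the path up to a universal factor.

For (4), write $\gamma$ as a product of root elements over the field of meromorphic germs. For the path $\exp(tfe_\alpha)$, the iterated integrals are the terms of the exponential series. This series is finite on vectors of $M$ in the first case, and on covectors in $M'$ in the second.
\end{proof}

\subsection{Twisted modules}

For $g\in G$, let $\cC_g$ be the category of grading-restricted generalized $g$-twisted $V$-modules in the sense of \cite{Hu3}. The fields of such a module $W$ involve complex powers of $x$ and powers of $\log x$, and satisfy
\[
Y_W(v,e^{2\pi\ii}x)=Y_W(g^{-1}v,x).
\]
The space $W$ is the direct sum of finite dimensional generalized eigenspaces of its operator $L_0^W$, and the real parts of the eigenvalues are bounded below.

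A \emph{local gauge} for $g$ is a multivalued holomorphic map $\phi\colon\bC^\times\to G$, of moderate growth at $0$ and $\infty$, such that $\phi(e^{2\pi\ii}x)=\phi(x)g^{-1}$. Two local gauges for $g$ differ by left multiplication by an element of $G(\bC[x^{\pm1}])$. By the Jordan decomposition we can write $g^{-1}=b\,e^{2\pi\ii h}e^{2\pi\ii N}b^{-1}$, with $b\in G$, $h\in\fh$, and $N\in\fn$ fixed by $e^{2\pi\ii h}$. Then
\begin{equation}\label{eq_standard}
\phi(x)=x^hx^Nb^{-1}
\end{equation}
is a local gauge for $g$, which we call \emph{standard}.

For $M\in\cC_1$, let $M^\phi$ be the space $M$ with the fields $Y_M(\phi(x+s)v,x)$. By \eqref{eq_conj}, for $\beta\in G(\bC[x^{\pm1}])$ the operator $\hat\beta$ is an isomorphism $M^\phi\simeq M^{\beta\phi}$. Taking for $v$ the conformal vector, we find
\begin{equation}\label{eq_Lminus}
L_{-1}^{M^\phi}=L_{-1}+J(\phi'\phi^{-1})+c ,
\end{equation}
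with $c$ universal. For the standard gauge we find
\begin{equation}\label{eq_Lzero}
L_0^{M^\phi}=L_0+h_0+\tfrac12\la h,h\ra+J(\nu),\qquad \nu=\Ad_{x^h}N\in\fn[x^{\pm1}].
\end{equation}
The operator $J(\nu)$ commutes with $L_0+h_0$ and is nilpotent on its eigenspaces. So the generalized eigenspaces of \eqref{eq_Lzero} are the eigenspaces of $L_0+h_0$. They are finite dimensional, mutually orthogonal, and stable under $L_0$. In particular $M^\phi$ and $M$ have the same algebraic completion.

The following lemma is the construction of Li and Huang \cite{Li,Hu3}.

\begin{lemma}\label{lem_modules}
For any local gauge $\phi$ for $g$, the functor $M\mapsto M^\phi$ is an equivalence $\cC_1\simeq\cC_g$.
\end{lemma}

\begin{proof}
For fixed $v$, the vector $\phi(x+s)v$ is a finite sum of vectors of $V$ with coefficients of the form $x^a(\log x)^j$. Hence truncation and locality are preserved. Associativity is preserved by \eqref{eq_conj} for the action of $G(\bC[[s]])$ on $V$. The derivative property is preserved because $[L_{-1},\phi(x+s)]=-\partial_x\phi(x+s)$ on $V$. The monodromy of $\phi$ gives the twisting, and \eqref{eq_Lzero} gives the grading restrictions.

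The same operation with $\phi^{-1}$ turns a $g$-twisted module into a space with single-valued fields, hence into a weak $V$-module. Every weak $V$-module is a direct sum of irreducible ordinary modules \cite{ABD}. The sum is finite by the grading restrictions.
\end{proof}

\subsection{Twisted conformal blocks}

Let $\vec z=(z_1>\dots>z_n)$ be real points and let $D$ be the lower half-plane. On $D$ we take the arguments of $x$ and of $x-z_i$ in $(-\pi,0)$. Let $l_i$ be the simple counterclockwise loop around $z_i$ based in $D$. Traversing $l_1,\dots,l_n$ in this order gives a large counterclockwise circle. More generally, $\vec z$ may be any point of the universal cover of the configuration space of $\bC$. In that case we carry $D$, the loops and the branches along by an isotopy which is a translation near each $z_i$ and the identity near $\infty$.

Let $g_1,\dots,g_n\in G$ and $g_0=g_1\cdots g_n$, and let $W_i\in\cC_{g_i}$.

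\begin{definition}\label{def_block}
A \emph{block} is a linear map $\Psi\colon W_1\otimes\dots\otimes W_n\to\overline{W}_0$ with the following property. For all $v\in V$, $w_i\in W_i$ and $w'\in W_0'$, there is a multivalued holomorphic function $f^\Psi_v$ on $\bC\setminus\vec z$, with a preferred branch on $D$, such that the series
\[
\la w',\Psi(\dots\otimes Y_{W_i}(v,x-z_i)w_i\otimes\dots)\ra
\quad\text{and}\quad
\la w',Y_{W_0}(v,x)\Psi(w_1\otimes\dots\otimes w_n)\ra
\]
converge absolutely to this branch near $z_i$ and near $\infty$ respectively. We denote the space of blocks by $\cB_{\vec z}(W_1,\dots,W_n;W_0)$.

A \emph{twisted intertwining operator} is a lower truncated linear map $\cY\colon W_1\otimes W_2\to W_0\{z\}[\log z]$ such that $\frac{d}{dz}\cY(w,z)=\cY(L_{-1}w,z)$ and such that its value at each $z>0$ is a block for the points $(z,0)$. We denote the space of these by $\cI(W_1,W_2;W_0)$.
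\end{definition}

This is the duality definition of \cite{Hu4,DH}, with our own choice of branch cuts. The local expansions show that continuation along $l_i$ takes $f^\Psi_v$ to $f^\Psi_{g_i^{-1}v}$. When all $g_i=1$, the functions $f_v^\Psi$ are rational and we recover ordinary conformal blocks.

Radii $r_1,\dots,r_n,R$ are called \emph{admissible} if the closed discs $|x-z_i|\leq r_i$ are disjoint and lie in $|x|<R$. We then put
\[
\Sigma=\{|x|\leq R\}\setminus\textstyle\bigcup_i\{|x-z_i|<r_i\}.
\]
Suppose that consecutive points $z_i,\dots,z_j$ lie in a disc $|x-p|<r$ whose closure contains none of the other points. An \emph{inner block} is a block for the points $z_i-p,\dots,z_j-p$. An \emph{outer block} is a block for the configuration in which these points are replaced by $p$. Their \emph{composite} is obtained by inserting the output of the inner block at $p$.

\begin{theorem}\label{thm_ordinary}
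Let $M_0,\dots,M_n\in\cC_1$.
\begin{enumerate}
\item The spaces $\cB_{\vec z}(M_1,\dots,M_n;M_0)$ form a vector bundle of finite rank, with the flat connection $\nabla_i\psi=\partial_{z_i}\psi-\psi\circ L_{-1}^{(i)}$.
\item For admissible radii, every block extends to a bounded map $M_1(r_1)\otimes\dots\otimes M_n(r_n)\to M_0(R)$. For a holomorphic family of blocks, the bound is locally uniform.
\item Composition, summed over the irreducible modules $M$, is an isomorphism
\[
\bigoplus_M\cB(\dots,M,\dots;M_0)\otimes\cB(M_i,\dots,M_j;M)\simeq\cB(M_1,\dots,M_n;M_0).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (3) are the known genus zero theory, cf.\ \cite{Hu1,DGT,Gu}. For (2), choose orthonormal bases $\{e_a\}$ of $L_0$-eigenvectors, with eigenvalues $\Delta_a$. The square of the Hilbert--Schmidt norm of $\psi$ is
\[
\sum|\la e_{a_0},\psi(e_{a_1}\otimes\dots\otimes e_{a_n})\ra|^2\,R^{-2\Delta_{a_0}}\prod_ir_i^{2\Delta_{a_i}} .
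\]
By unitarity, the complex conjugate of $\psi$ is a block for the contragredient modules at the conjugate points. The series above is obtained by sewing it to $\psi$ along all $n+1$ pairs of points; a vacuum may be inserted on each sphere so that a marked point remains. Gui's theorem \cite{Gu} states that, for a $C_2$-cofinite vertex operator algebra, such simultaneous sewing series converge absolutely and locally uniformly whenever the sewing discs are disjoint. This is our hypothesis on the radii.
\end{proof}

\section{Reduction from twisted blocks to ordinary blocks}

\subsection{A key lemma}

Keep $\vec z$ and $g_0,\dots,g_n$ as above, and choose a local gauge $\phi_i$ for each $g_i$. Let $P$ be the flat principal $G$-bundle on $\bC\setminus\vec z$ whose sections are the multivalued $G$-valued functions $F$ that become $Fg_i^{-1}$ on continuation along $l_i$. Then $\phi_i(x-z_i)$ is a section of $P$ near $z_i$, and $\phi_0(x)$ is a section near $\infty$. A holomorphic section $F$ defined near $\Sigma$ gives single-valued loops
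\begin{equation}\label{eq_gamma}
\gamma_i(x)=F(z_i+x)\phi_i(x)^{-1}\quad(1\leq i\leq n),\qquad \gamma_0(x)=F(x)\phi_0(x)^{-1},
\end{equation}
defined near $|x|=r_i$ and $|x|=R$ respectively. The next lemma takes the place of \cite[Lemma 3.1]{HK}.

\begin{lemma}\label{lem_key}
There is a holomorphic section $F$ of $P$ over $\bC\setminus\vec z$ such that $\gamma_1,\dots,\gamma_n$ are holomorphic at $0$ and $\gamma_0$ is meromorphic at $\infty$.
\end{lemma}

\begin{proof}
Use the local sections $\phi_i$ as trivializations to extend $P$ to a holomorphic $G$-bundle on $\bP^1$. This bundle is algebraic, and by Grothendieck's theorem it reduces to a maximal torus. So it is algebraically trivial over the affine line. Any algebraic section over the affine line has the required properties.
\end{proof}

\begin{lemma}\label{lem_invariance}
Let $A$ be a holomorphic $G$-valued function near $\Sigma$. Let $A_0,\dots,A_n$ be its restrictions to the boundary circles, in the coordinates $x$ and $x-z_i$. Then every ordinary block $\psi$ satisfies
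\[
U(A_0)\circ\psi\doteq\psi\circ\big(U(A_1)\otimes\dots\otimes U(A_n)\big).
\]
\end{lemma}

\begin{proof}
Both sides are regarded as bounded maps, with slightly smaller inner radii and a slightly larger outer radius. If $\xi$ is a $\fg$-valued rational function with poles only in $\vec z\cup\{\infty\}$, the residue theorem gives
\[
J(\xi_0)\circ\psi=\sum_{i=1}^n\psi\circ J(\xi_i)^{(i)}.
\]
By Runge's theorem, \eqref{eq_bound} and Theorem \ref{thm_ordinary} (2), this holds for all $\xi$ holomorphic near $\Sigma$.

A neighbourhood of $\Sigma$ has the homotopy type of a graph, and $G$ is simply-connected. By the Oka--Grauert principle, $A$ is joined to $1$ by a path of holomorphic maps. Define the operators $U$ by the restrictions of this path. The identity above shows that $U(A_0)^{-1}\circ\psi\circ\bigotimes_iU(A_i)$ has derivative zero along the path.
\end{proof}

\subsection{Reduction theorem}

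For a holomorphic section $F$ of $P$ near $\Sigma$ and an ordinary block $\psi$, define
\begin{equation}\label{eq_G}
\cG_F(\psi)=U(\gamma_0)^{-1}\circ\psi\circ\big(U(\gamma_1)\otimes\dots\otimes U(\gamma_n)\big).
\end{equation}

\begin{theorem}\label{thm_red}
The map $\cG_F$ is an isomorphism
\[
\cB_{\vec z}(M_1,\dots,M_n;M_0)\simeq\cB_{\vec z}(M_1^{\phi_1},\dots,M_n^{\phi_n};M_0^{\phi_0}),
\]
natural in the modules. Up to a universal factor, it depends neither on $F$ nor on the radii.
\end{theorem}

\begin{proof}
Two sections differ by left multiplication by a single-valued function $A$. By Lemma \ref{lem_loop} (1) and Lemma \ref{lem_invariance}, we have $\cG_{AF}\doteq\cG_F$. So we may take $F$ as in Lemma \ref{lem_key}. This section is defined on all of $\bC\setminus\vec z$, which gives the independence of the radii. By Lemma \ref{lem_loop} (4), we have $\cG_F(\psi)\doteq\Psi$, where
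\[
\Psi=\hat\gamma_0^{-1}\circ\psi\circ(\hat\gamma_1\otimes\dots\otimes\hat\gamma_n).
\]
Here $\hat\gamma_i$ is an automorphism of the vector space $M_i$, and $\hat\gamma_0$ is the transpose of an automorphism of $M_0'$.

Given $v,w_i,w'$, form the functions $f^\psi$ with the vectors $\hat\gamma_iw_i$ and the covector $w'\circ\hat\gamma_0^{-1}$, and put
\[
f(x)=f^\psi_{F(x+s)v}(x).
\]
This is a finite sum of rational functions multiplied by multivalued holomorphic functions. Since $F=\gamma_i\phi_i$ near $z_i$, the identity \eqref{eq_conj} gives
\[
Y_{M_i}(F(x+s)v,x-z_i)\,\hat\gamma_i=\hat\gamma_i\,Y_{M_i^{\phi_i}}(v,x-z_i).
\]
In the same way, near $\infty$,
\[
\hat\gamma_0^{-1}\,Y_{M_0}(F(x+s)v,x)=Y_{M_0^{\phi_0}}(v,x)\,\hat\gamma_0^{-1}.
\]
So $f$ has the expansions required in Definition \ref{def_block}, and $\Psi$ is a block.

Conversely, let $\Psi$ be a twisted block, and put $\psi=\hat\gamma_0\circ\Psi\circ\bigotimes_i\hat\gamma_i^{-1}$. Consider $f^\Psi_{F(x+s)^{-1}v}(x)$, formed with the correspondingly transformed vectors. Continuation along $l_i$ replaces $F^{-1}v$ by $g_iF^{-1}v$, and replaces $f^\Psi_u$ by $f^\Psi_{g_i^{-1}u}$. Hence this function is single-valued. By the two identities above, its expansions are the Laurent series attached to $\psi$ and $v$. Thus $\psi$ is an ordinary block. The two constructions are inverse to each other.
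\end{proof}

From now on we write $\cG$ for $\cG_F$. When all $M_i=V$, the ordinary blocks form a line, spanned by the vacuum block $\psi_{\rm vac}$. So
\[
\ell_{\vec z}(\vec\phi)=\cB_{\vec z}(V^{\phi_1},\dots,V^{\phi_n};V^{\phi_0})
\]
is a line as well.

\begin{corollary}\label{cor_line}
Twisted blocks are bounded as in Theorem \ref{thm_ordinary} (2). The formula $\psi\otimes\cG(\psi_{\rm vac})\mapsto\cG(\psi)$ defines a canonical isomorphism
\begin{equation}\label{eq_line}
\cB_{\vec z}(M_1,\dots,M_n;M_0)\otimes\ell_{\vec z}(\vec\phi)\simeq\cB_{\vec z}(M_1^{\phi_1},\dots,M_n^{\phi_n};M_0^{\phi_0}).
\end{equation}
It is compatible with the isomorphisms $\hat\beta$ which change the local gauges.
\end{corollary}

\begin{proof}
Admissibility is an open condition on the radii, so the bound follows from \eqref{eq_G}. The universal factor in $\cG$ cancels in \eqref{eq_line}. Replacing $\phi_i$ by $\beta\phi_i$ replaces $\gamma_i$ by $\gamma_i\beta^{-1}$, and the last assertion follows from Lemma \ref{lem_loop}.
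\end{proof}

\subsection{An application}

We now move the points and keep the $g_i$ fixed.

\begin{proposition}\label{prop_flat}
The twisted blocks form a holomorphic vector bundle on the universal cover of the configuration space. The formula $\nabla_i\Psi=\partial_{z_i}\Psi-\Psi\circ L_{-1}^{W_i}$ defines a flat connection on it, and \eqref{eq_line} is an isomorphism of bundles with connection.
\end{proposition}

\begin{proof}
For a small motion of the points we may keep $F$ fixed in \eqref{eq_gamma}. Then $\cG$ is holomorphic in $\vec z$, only $\gamma_i$ depends on $z_i$, and
\[
\partial_{z_i}\gamma_i\,\gamma_i^{-1}=(F'F^{-1})(z_i+x)=\gamma_i'\gamma_i^{-1}+\Ad_{\gamma_i}(\phi_i'\phi_i^{-1}).
\]
Lemma \ref{lem_loop} (2), (3) and the equation \eqref{eq_Lminus} now give
\[
L_{-1}U(\gamma_i)+\partial_{z_i}U(\gamma_i)=U(\gamma_i)\big(L_{-1}^{W_i}+\theta_i\big),
\]
where $\theta_i$ is a universal function of $\vec z$. Therefore
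\[
\nabla_i\,\cG(\psi)=\cG(\nabla_i\psi)+\theta_i\,\cG(\psi).
\]
So $\nabla$ preserves blocks. It is flat because the operators $L_{-1}^{W_i}$ commute. Taking $\psi=\psi_{\rm vac}$, we see that $\sum\theta_i\,dz_i$ is the connection form of $\ell$. This proves the last assertion.
\end{proof}

\section{Associativity via sewing}

By Corollary \ref{cor_line}, the composite of an inner and an outer twisted block is defined, as a composite of bounded maps. The module at $p$ is twisted by $g_i\cdots g_j$. Composition along several nested or disjoint circles does not depend on the order in which it is performed.

\begin{proposition}\label{prop_sewing}
Composition, summed over the irreducible objects $W$ of $\cC_{g_i\cdots g_j}$, is an isomorphism
\[
\bigoplus_W\cB(\dots,W,\dots;W_0)\otimes\cB(W_i,\dots,W_j;W)\simeq\cB(W_1,\dots,W_n;W_0).
\]
Under \eqref{eq_line} it is the tensor product of the composition of ordinary blocks with the composition of the lines $\ell$. The composite of two flat sections is flat.
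\end{proposition}

\begin{proof}
By Lemma \ref{lem_modules} we may write $W_m=M_m^{\phi_m}$ and $W=M^\phi$. Choose a section $F$ of $P$ for the full configuration. The circle $|x-p|=r$ cuts $\Sigma$ into an inner and an outer region. The restrictions of $F$ to these regions are sections of the flat bundles belonging to the inner and the outer configuration. By Theorem \ref{thm_red}, we may use them to define $\cG$ for both.

The loop on the common circle is then $\gamma(x)=F(p+x)\phi(x)^{-1}$ on both sides. It contributes $U(\gamma)^{-1}$ to the output of the inner block, and $U(\gamma)$ to the input of the outer block. These cancel, and so
\[
\cG(\psi_{\rm out})\circ\cG(\psi_{\rm in})\doteq\cG(\psi_{\rm out}\circ\psi_{\rm in}).
\]
The first two assertions follow from this and Theorem \ref{thm_ordinary} (3).

The residue theorem for the conformal vector gives $L_{-1}^W\circ\Psi_{\rm in}=\sum_{m=i}^j\Psi_{\rm in}\circ L_{-1}^{W_m}$. Hence the derivative with respect to $p$ is the one prescribed by $\nabla$ for a simultaneous translation of the inner points. For the other derivatives flatness is immediate.
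\end{proof}

\begin{lemma}\label{lem_intertwiner}
Evaluation at $z=1$ is an isomorphism $\cI(W_1,W_2;W_0)\simeq\cB_{(1,0)}(W_1,W_2;W_0)$. Every twisted intertwining operator is a flat section, and
\begin{equation}\label{eq_scaling}
\cY(w,z)=z^{L_0^{W_0}}\,\cY\big(z^{-L_0^{W_1}}w,1\big)\,z^{-L_0^{W_2}}.
\end{equation}
\end{lemma}

\begin{proof}
The conformal vector is fixed by $G$, so its correlation function is rational. For a block at $(z,0)$, the residue theorem gives
\[
[L_{-1},\cY(w,z)]=\cY(L_{-1}w,z),\qquad [L_0,\cY(w,z)]=\cY(L_0w,z)+z\,\cY(L_{-1}w,z).
\]
Together with the derivative property, these give flatness and \eqref{eq_scaling}. Conversely, use \eqref{eq_scaling} to extend a block at $(1,0)$. The result is lower truncated by the grading restrictions. It is a block for every $z>0$, since $z^{L_0}Y(v,x)z^{-L_0}=Y(z^{L_0}v,zx)$ on any twisted module. The second commutator then gives the derivative property.
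\end{proof}

For $a\in G$, let $T_aW$ be the space $W$ with the fields $Y_W(a^{-1}v,x)$. This defines a functor $\cC_g\to\cC_{aga^{-1}}$. A block among the $W_i$ is also a block among the $T_aW_i$.

Consider two neighbouring points carrying $T_{g_1}W_2$ on the right and $W_1\in\cC_{g_1}$ on the left. Exchange them by a counterclockwise half-turn, so that the first point passes above the second. The transported path from $D$ to the first point is the straight path preceded by the loop around the second point. That loop replaces $v$ by $g_1^{-1}v$. So parallel transport gives an isomorphism
\begin{equation}\label{eq_halfturn}
\cB(\dots,T_{g_1}W_2,W_1,\dots;W_0)\simeq\cB(\dots,W_1,W_2,\dots;W_0).
\end{equation}

We can now prove the first main result. Products and iterates are understood as series indexed by the generalized $L_0$-eigenspaces of the intermediate module.

\begin{theorem}\label{thm_assoc}
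Let $g_1,g_2,g_3$ be arbitrary elements of $G$. Let $W_i\in\cC_{g_i}$ and $W_0\in\cC_{g_1g_2g_3}$, and let $w_i\in W_i$ and $w'\in W_0'$.
\begin{enumerate}
\item For any twisted intertwining operators of composable types, and any branches of the logarithms, the series
\[
\la w',\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3\ra
\quad\text{and}\quad
\la w',\cY^1(\cY^2(w_1,z_1-z_2)w_2,z_2)w_3\ra
\]
converge absolutely to holomorphic functions on $|z_1|>|z_2|>0$ and on $|z_2|>|z_1-z_2|>0$ respectively.
\item There is a unique isomorphism
\[
\bigoplus_{W}\cI(W_1,W;W_0)\otimes\cI(W_2,W_3;W)\simeq\bigoplus_{\tilde W}\cI(\tilde W,W_3;W_0)\otimes\cI(W_1,W_2;\tilde W)
\]
under which products equal iterates for all real $z_1>z_2>z_1-z_2>0$. Here $W$ and $\tilde W$ run over the irreducible objects of $\cC_{g_2g_3}$ and $\cC_{g_1g_2}$.
\item These functions extend to multivalued holomorphic functions on $z_1z_2(z_1-z_2)\neq0$. The continuation of a product with inputs $(W_1,W_2,W_3)$ along the clockwise half-turn exchanging $z_1$ and $z_2$ is a finite sum of products with inputs $(T_{g_1}W_2,W_1,W_3)$.
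\end{enumerate}
\end{theorem}

\begin{proof}
Write the intermediate module as $M^\phi$, with $\phi$ standard, and let $\Pi_\eta$ be the projections onto its generalized eigenspaces. Put $q=z_2/z_1$ for the product and $q=(z_1-z_2)/z_2$ for the iterate. In both cases $|q|<1$. By \eqref{eq_scaling}, each series is a finite sum, with coefficients that are powers and logarithms, of series of the form
\[
\sum_\eta u\big(\Pi_\eta\,q^{L_0^{M^\phi}}m\big).
\]
Here $m$ is the output of a block at $(1,0)$ on two fixed vectors. The functional $u$ is obtained from another block at $(1,0)$ by fixing the covector and one of the two inputs. By Corollary \ref{cor_line}, $m\in M(r)$ for every $r>1$, and $u$ is bounded on $M(r')$ for every $r'<1$.

By \eqref{eq_Lzero},
\[
q^{L_0^{M^\phi}}=q^{\la h,h\ra/2}\,q^{L_0}\,\exp\big(J(h)\log q\big)\,\exp\big(J(\nu)\log q\big).
\]
The operator $q^{L_0}$ maps $M(r)$ isometrically to $M(|q|r)$. The two exponentials are loop operators for loops defined on all of $\bC^\times$. By Lemma \ref{lem_loop}, they are bounded after an arbitrarily small increase of the radius. So $q^{L_0^{M^\phi}}m$ is a holomorphic function of $\log q$ with values in $M(r')$, for some $r'<1$ which can be chosen locally constant. The $\Pi_\eta$ are mutually orthogonal projections of $M(r')$. The Cauchy--Schwarz inequality now proves (1).

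For real $z_1>z_2>z_1-z_2>0$, both series are composites as in Proposition \ref{prop_sewing}. For the product take $p=0$ and $z_2<r<z_1$. For the iterate take $p=z_2$ and $z_1-z_2<r<z_2$. By that proposition and Lemma \ref{lem_intertwiner}, both sides of (2) map isomorphically onto the space of flat sections of $\cB_{(z_1,z_2,0)}(W_1,W_2,W_3;W_0)$ over this connected region. This proves (2).

By Proposition \ref{prop_flat}, flat sections extend to the universal cover of the configuration space. Part (3) follows from \eqref{eq_halfturn} and another application of Proposition \ref{prop_sewing}.
\end{proof}

\section{The crossed braided category of twisted modules}

Let $\cC_G=\bigoplus_{g\in G}\cC_g$. Each $\cC_g$ is semisimple with finitely many simple objects. So for $W_i\in\cC_{g_i}$, the functor $W\mapsto\cI(W_1,W_2;W)$ on $\cC_{g_1g_2}$ is represented by an object $W_1\boxtimes W_2$. Theorem \ref{thm_assoc} (2) gives associativity isomorphisms for $\boxtimes$, and \eqref{eq_halfturn} gives isomorphisms
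\[
\sigma_{W_1,W_2}\colon W_1\boxtimes W_2\to T_{g_1}W_2\boxtimes W_1 .
\]
The vertex operators $Y_W(v,z)w$ and $e^{zL_{-1}}Y_W(v,e^{-\pi\ii}z)w$ identify $V\boxtimes W$ and $W\boxtimes V$ with $W$. For ordinary modules these are the definitions of Huang--Lepowsky, so $\cC_1$ carries its usual modular tensor structure \cite{Hu2}.

\begin{theorem}\label{thm_crossed}
With these structures and the functors $T_a$, the category $\cC_G$ is a $G$-crossed braided tensor category.
\end{theorem}

\begin{proof}
For the pentagon axiom, use the four points $(7,6,4,0)$. Write $[p;r]$ for the circle with centre $p$ and radius slightly larger than $r$. The five bracketings correspond to the following pairs of nested or disjoint circles:
\[
\begin{array}{c|c|c|c|c}
1(2(34))&1((23)4)&(1(23))4&((12)3)4&(12)(34)\\ \hline
[0;4],\,[0;6]&[4;2],\,[0;6]&[4;2],\,[4;3]&[6;1],\,[4;3]&[6;1],\,[0;4]
\end{array}
\]
By Proposition \ref{prop_sewing}, each pair identifies the space of morphisms from the corresponding bracketing to $W_0$ with $\cB_{(7,6,4,0)}(W_1,\dots,W_4;W_0)$.

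Two adjacent bracketings share one circle. On the appropriate side of that circle they give a product and an iterate at a triple of points which, after translation, is one of
\[
(6,4,0),\qquad(7,4,0),\qquad(3,2,0),\qquad(7,6,0).
\]
All of these triples satisfy the inequalities in Theorem \ref{thm_assoc} (2). So every edge of the pentagon is compatible with the five identifications, and the pentagon commutes. For the triangle axiom, note that the product and the iterate with the vacuum vector of $V$ in the middle slot both reduce to the same two-point block.

The functors $T_a$ act as the identity on blocks, compositions and connections. Hence they form a strict monoidal action of $G$, which preserves $\sigma$.

For the hexagon axioms, we use the last assertion of Proposition \ref{prop_sewing}. Since composites of flat sections are flat, a motion of points inside the sewing disc acts on the inner block alone. A motion of the disc by translation acts on the outer block alone, apart from relabelling the inner block by $T_g$ when the disc passes above a point twisted by $g$. Now move one point past a disc containing the other two. On one hand, this is the half-turn \eqref{eq_halfturn} for the outer block. On the other hand, the same braid is the product of two elementary half-turns, and each of these can be performed inside a disc containing only the two points concerned. Passing from one disc to another is the associativity isomorphism. Since the connection is flat, the two transports agree. According as the disc is on the left or on the right, this gives, with associators omitted,
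\begin{align*}
\sigma_{W_1,W_2\boxtimes W_3}&=(1\boxtimes\sigma_{W_1,W_3})(\sigma_{W_1,W_2}\boxtimes1),\\
\sigma_{W_1\boxtimes W_2,W_3}&=(\sigma_{W_1,T_{g_2}W_3}\boxtimes1)(1\boxtimes\sigma_{W_2,W_3}).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The category $\cC_g$ and its blocks depend only on the automorphism of $V$ defined by $g$. So Theorem \ref{thm_crossed} also holds for the image of $G$ in $\Aut(V)$, and for any subgroup of either group.
\end{remark}

Let $\mathscr P\subset\cC_G$ be the full subcategory of direct sums of the modules $V^\phi$. It has one simple object in each degree, up to isomorphism. By Theorem \ref{thm_red}, we have $V^{\phi_1}\boxtimes V^{\phi_2}\simeq V^{\phi_0}$. Also $T_a(M^\phi)=M^{\phi a^{-1}}$. So $\mathscr P$ is a pointed crossed braided subcategory. It is therefore equivalent to the category $\mathrm{Vec}_G^\omega$ of $G$-graded vector spaces with some associator $\omega\in H^3(G,\bC^\times)$. Here $G$ is regarded as a discrete group.

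\begin{theorem}\label{thm_split}
The assignment $(M,V^\phi)\mapsto M^\phi$ is an equivalence of $G$-crossed braided tensor categories
\[
\cC_1\boxtimes\mathrm{Vec}_G^\omega\simeq\cC_G,
\]
where $G$ acts trivially on the first factor. In particular, $\cC_G$ is rigid.
\end{theorem}

\begin{proof}
The line $\Hom(V^\phi,V^{\beta\phi})$ is spanned by $\hat\beta$, which acts on all modules at once and is well defined up to a universal factor. So the assignment is a functor, and by Lemma \ref{lem_modules} it is an equivalence of linear categories. The isomorphisms \eqref{eq_line} for $n=2$ give it a tensor structure, which is natural by Corollary \ref{cor_line}.

The associativity isomorphisms and $\sigma$ are defined by composition and parallel transport of blocks. By Propositions \ref{prop_flat} and \ref{prop_sewing}, each of these operations is the tensor product of the same operations for ordinary blocks and for the lines $\ell$. Finally, $T_a$ replaces $F$ and $\phi_i$ by $Fa^{-1}$ and $\phi_ia^{-1}$. This leaves the loops \eqref{eq_gamma} and the map $\cG$ unchanged. So the functor respects all the structures.
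\end{proof}

\section{Formula for the associator}

\subsection{The holomorphic class}

Let $B_\bullet G$ be the nerve of $G$, regarded as a simplicial complex manifold. Each $G^m$ is Stein, so $H^*(B_\bullet G,\cO)$ is the cohomology of the complex of holomorphic group cochains. This vanishes in positive degrees, as one sees by integrating one variable over a maximal compact subgroup. The exponential sequence then gives
\[
H^4(BG,\bZ)\simeq H^3(B_\bullet G,\cO^\times).
\]
Restricting to the discrete group, we obtain a homomorphism
\[
\hat c\colon H^4(BG,\bZ)\to H^3(G,\bC^\times).
\]
This is the \emph{Cheeger--Chern--Simons class}, in its description by Deligne cohomology, cf.\ \cite{CS,DHZ}. On a finite subgroup $\Gamma$, it is restriction followed by the isomorphism $H^4(B\Gamma,\bZ)\simeq H^3(\Gamma,\bC^\times)$.

\begin{lemma}\label{lem_holomorphic}
The class $\omega$ lies in the image of $\hat c$.
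\end{lemma}

\begin{proof}
We first construct local gauges in families. Write $g^{-1}=b_0e^{2\pi\ii h}e^{2\pi\ii N}b_0^{-1}$ as before, and let $\mathfrak z$ be the centralizer of $e^{2\pi\ii h}$ in $\fg$. Consider the map
\[
G\times\mathfrak z\to G,\qquad(b,y)\mapsto b\,e^{2\pi\ii h}e^{2\pi\ii y}b^{-1}.
\]
It is a submersion at $(b_0,N)$. Indeed, the exponential map of $\mathfrak z$ is a local isomorphism at nilpotent elements, and $\Ad(e^{2\pi\ii h}e^{2\pi\ii N})-1$ is invertible on $\fg/\mathfrak z$. A local section of this map gives a holomorphic family $x^hx^yb^{-1}$ of local gauges near $g$. Cover $G$ by open sets carrying such families $\phi_\alpha(g)$.

On the intersections of these sets, and on the corresponding open subsets of $G^2$, we have the lines
\[
\Hom\big(V^{\phi_\beta(g)},V^{\phi_\alpha(g)}\big)
\quad\text{and}\quad
\cB_{(1,0)}\big(V^{\phi_\alpha(g_1)},V^{\phi_\beta(g_2)};V^{\phi_\delta(g_1g_2)}\big).
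\]
They have the local frames $U(\phi_\alpha\phi_\beta^{-1})$ and $\cG_F(\psi_{\rm vac})$. Here $F$ can be chosen holomorphic in $(g_1,g_2)$. Indeed, by Grauert's theorem \cite{Fo}, the family of bundles $P$ is trivial over the product of a neighbourhood of $\Sigma$ with a small ball. By Lemma \ref{lem_loop} (3), the matrix coefficients of these frames are holomorphic in the parameters. So the lines form holomorphic line bundles.

Composition of homomorphisms, and their action on blocks, are holomorphic isomorphisms of these bundles. So is the associator on $G^3$. To see this, note that it is computed by compositions of bounded operators and by parallel transport, and that the connection form in the proof of Proposition \ref{prop_flat} is holomorphic in the parameters.

Refine the covers so that all these line bundles are trivial. The three kinds of isomorphisms then become invertible holomorphic functions on open subsets of $G$, $G^2$ and $G^3$. Associativity of composition, naturality, and the pentagon axiom say that they form a \v Cech cocycle of total degree $3$ on $B_\bullet G$ with values in $\cO^\times$; that is, they form a multiplicative gerbe \cite{Br}. To restrict this class to the discrete group is to choose one gauge for each $g$ and one vector in each line. The resulting cocycle is the associator of $\mathscr P$.
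\end{proof}

\subsection{Determination of the class}

The group $H^4(BG,\bZ)$ is free abelian, with one generator for each simple factor of $G$. If $\alpha$ is a long root of that factor, the generator restricts along $\alpha^\vee\colon\bC^\times\to G$ to a generator of $H^4(B\bC^\times,\bZ)$, and the other generators restrict to zero. So it suffices to compute $\omega$ on the cyclic groups $\alpha^\vee(\mu_n)$.

We recall how a class in $H^3(\mu_n,\bC^\times)$ is detected. In the corresponding pointed category, let $X$ be the simple object of degree $e^{-2\pi\ii/n}$, and choose an isomorphism $\tau$ from $X^{\boxtimes n}$ to the unit object. The ratio of the two isomorphisms $1\boxtimes\tau$ and $\tau\boxtimes1$ from $X^{\boxtimes(n+1)}$ to $X$ is an $n$-th root of unity. It defines an isomorphism $H^3(\mu_n,\bC^\times)\simeq\mu_n$, which we call the \emph{invariant}.

The two generators of $H^4(B\bC^\times,\bZ)$ restrict to the classes of the standard cocycles $\exp(\pm2\pi\ii\,a\lfloor(b+c)/n\rfloor/n)$. So one of them has invariant $e^{-2\pi\ii/n}$ for every $n$. \emph{Let $u_j\in H^4(BG,\bZ)$ be the generator for the $j$-th simple factor which restricts to this one.} This only fixes a sign convention.

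\begin{lemma}\label{lem_cyclic}
If $\alpha$ is a long root of the $j$-th simple factor, then the restriction of $\omega$ to $\alpha^\vee(\mu_n)$ has invariant $e^{-2\pi\ii k_j/n}$.
\end{lemma}

\begin{proof}
Put $h=\alpha^\vee/n$ and $\kappa=\la h,h\ra=2k_j/n^2$. For $a\geq0$, let $X_a=V^{x^{ah}}$. Its vector $\vac$ has conformal weight $a^2\kappa/2$. Apply Theorem \ref{thm_red} with $F=(x-1)^{ah}x^{bh}$, and then \eqref{eq_scaling}. We obtain an intertwining operator $\cY_{a,b}\in\cI(X_a,X_b;X_{a+b})$ with
\[
\cY_{a,b}(\vac,z)\vac=z^{ab\kappa}\big(\vac+O(z)\big).
\]

Let $\Psi$ be a flat block with inputs $X_{a_1},X_{a_2},X_{a_3}$ and output $X_{a_1+a_2+a_3}$. Let $f(\vec z)$ be the coefficient of $\vac$ in $\Psi(\vac\otimes\vac\otimes\vac)$. The correlation function of the current $h$ is $f\cdot\sum_ia_i\kappa/(x-z_i)$, and $L_{-1}^{X_a}\vac=a\,h_{-1}\vac$. Hence $f$ is a constant multiple of
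\[
\prod_{i<m}(z_i-z_m)^{a_ia_m\kappa}.
\]
By the leading terms, the constant is $1$ both for the product and for the iterate of the operators $\cY_{a,b}$. Thus these operators give identifications $X_a\boxtimes X_b=X_{a+b}$ under which the associator is the identity.

Choose an isomorphism $\tau\colon X_n\to V$. The maps $\tau_1=\tau\boxtimes1$ and $\tau_2=1\boxtimes\tau$ from $X_{n+1}$ to $X_1$ are characterized by
\[
\tau_1\,\cY_{n,1}(u,z)w=Y_{X_1}(\tau u,z)w,\qquad
\tau_2\,\cY_{1,n}(w,z)u=e^{zL_{-1}}Y_{X_1}(\tau u,e^{-\pi\ii}z)w .
\]
Take $u=w=\vac$ and compare the coefficients of $z^{n\kappa}$. We get $\tau_2\vac=e^{-\pi\ii n\kappa}\tau_1\vac$. Since $n\kappa=2k_j/n$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm_class}
Under Assumption \ref{assumption}, we have $\omega=\hat c\big(\sum_jk_ju_j\big)$. Thus the $G$-crossed braided category of twisted $V$-modules is
\[
\cC_G\simeq\cC_1\boxtimes\mathrm{Vec}_G^{\,\hat c(\sum_jk_ju_j)}.
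\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem_holomorphic}, we have $\omega=\hat c(\sum m_ju_j)$ for some integers $m_j$. By Lemma \ref{lem_cyclic}, $m_j\equiv k_j\pmod n$ for every $n$. Hence $m_j=k_j$. The second assertion is then Theorem \ref{thm_split}.
\end{proof}

For a finite subgroup of $G$, the theorem says that the anomaly is the restriction of the level. For infinite subgroups the anomaly can have infinite order, and it need not take values in the unit circle.

\begin{corollary}\label{cor_volume}
Let $V=L_k(\mathfrak{sl}_2)$. Let $N$ be a closed oriented hyperbolic $3$-manifold, with its holonomy lifted to an embedding $\pi_1(N)\subset SL_2(\bC)$. Then the associator of the $\pi_1(N)$-twisted $V$-modules satisfies
\[
\big|\log|\la\omega,[N]\ra|\big|=\frac{k\,\mathrm{Vol}(N)}{2\pi}.
\]
\end{corollary}

\begin{proof}
Up to sign, the generator of $H^4(BSL_2,\bZ)$ is the second Chern class. The value on $[N]$ of its $\bC/\bZ$-valued Cheeger--Chern--Simons class has imaginary part $\pm\mathrm{Vol}(N)/4\pi^2$, cf.\ \cite{Du}. Apply Theorem \ref{thm_class} and exponentiate.
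\end{proof}

\end{document}
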